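\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Fld}{\mathbf{Fld}}
\newcommand{\Div}{\mathbf{Div}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Lat}{\mathbb{L}}
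\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Rigidity of the categories of fields and division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the self-equivalences of the category of fields and of the category of division rings.
For fields there is only the identity.
For division rings of a given characteristic there are only the identity and passage to the opposite ring.
More generally, every equivalence between the categories of extensions of two fields, or between their birational categories, comes from a unique isomorphism of the two fields.
The method also applies to the categories of real closed fields and of $p$-adically closed fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

In 1964, {\sc Freyd} \cite{Freyd} introduced the \emph{automorphism class group} of a category, which is the group of its self-equivalences up to natural isomorphism.
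A category is called {\bf rigid} if this group is trivial.
For a category of algebraic structures, computing this group amounts to asking how much of the algebra is remembered by the composition of arrows.

The answer is known for the basic categories of ring theory and algebraic geometry.
{\sc Clark--Bergman} \cite{ClarkBergman} proved that the category of commutative rings is rigid, and that $R \mapsto R^{\op}$ is the only non-trivial self-equivalence of the category of rings.
Categories of schemes with finiteness conditions were treated by {\sc Mochizuki} \cite{Mochizuki} and {\sc Aizenbud--Gal} \cite{AizenbudGal}.
Answering a question of Brandenburg, {\sc van Dobben de Bruyn} \cite{vDdB} proved that the category of all schemes is rigid, and that the category of $S$-schemes determines $S$.

This paper settles the corresponding problem for fields and for division rings.
We have not found either case treated in the literature.
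Neither is a formal consequence of the results above, because a self-equivalence of a full subcategory need not extend to the ambient category.
\vskip 10pt

We write $\Fld$ for the category of fields and $\Div$ for the category of division rings, with ring homomorphisms as arrows.
For a field $k$, let $\Fld_k$ be the category of extensions of $k$ and $k$-embeddings, and let $\Fld_k^{\fg}$ be the full subcategory of finitely generated extensions.
The opposite of $\Fld_k^{\fg}$ is the {\bf birational category} of $k$: integral $k$-varieties and dominant rational maps.
A reader who wishes to avoid proper classes may work inside a fixed universe.

For two categories $\Cc$ and $\Dc$, let $\Eq(\Cc,\Dc)$ denote the equivalences $\Cc \rightarrow \Dc$ up to natural isomorphism.
An isomorphism $\tau : k \rightarrow l$ of fields turns each extension $\iota : k \rightarrow K$ into the extension $\iota\tau^{-1} : l \rightarrow K$.
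This gives canonical maps
\begin{equation}
\label{eq:canonical}
\Isom(k,l) \rightarrow \Eq(\Fld_k,\Fld_l), \qquad \Isom(k,l) \rightarrow \Eq(\Fld_k^{\fg},\Fld_l^{\fg}).
\end{equation}

\begin{problem}
Determine the automorphism class groups of $\Fld$ and $\Div$, and decide whether the maps (\ref{eq:canonical}) are bijective.
\end{problem}

\subsection{The strategy}
\label{subsec:strategy}

In the category of rings, the elements of an object are the maps into it from a free ring, and the ring operations come from maps between free rings.
The categories $\Fld$ and $\Div$ have no free objects, and all their arrows are injective.
We use a different substitute in each of the two cases.

\vskip 5pt
\noindent\emph{The commutative case:}
The arrows detect which subfields of a field are relatively algebraically closed.
These subfields form a combinatorial geometry.
By the theorem of {\sc Evans--Hrushovski} \cite{EH91}, \cite{EH95}, as extended by {\sc Gismatullin} \cite{Gismatullin}, this geometry determines the perfect closure of the field in transcendence degree $\geq 5$.
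It then remains to make the resulting isomorphisms natural in all embeddings, to remove the perfect closures, and to reach fields of small transcendence degree.

Reconstruction through this geometry is an established technique.
{\sc Evans--Lascar} \cite{EvansLascar} used it to study the automorphisms of the group $\Aut(\mathbb{C})$, which is the earlier work closest to our commutative case.
{\sc Topaz} \cite{Topaz} used it to recover function fields from Galois-theoretic data, and we pass from lattices of subfields to fields as he does.

\vskip 5pt
\noindent\emph{The skew case:}
{\sc Bergman} \cite{Bergman} characterized the inner automorphisms of a group, or of an algebra over a field, as the automorphisms which extend functorially along all arrows leaving it.
We prove the same characterization inside $\Div$, using derivations of Cohn's free fields.
This recovers the multiplicative group of a division ring modulo its prime field, and in particular it detects commutativity.
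The commutative case then supplies the operation $x \mapsto 1+x$, and these two pieces of information determine the ring.

\subsection{Main Theorem (commutative variant)}
\label{subsec:commutative}

Let $\Phi : \Cc \rightarrow \Dc$ be a functor between categories of field extensions, possibly over different ground fields.
A {\bf trivialization} of $\Phi$ is a family of field isomorphisms $\eta_K : K \rightarrow \Phi K$, for $K \in \Cc$, such that
\[ \eta_L \circ u = \Phi(u) \circ \eta_K \quad \text{for every arrow } u : K \rightarrow L \text{ of } \Cc. \]

\begin{maintheorem}[Commutative variant]
\label{thm:A}
Let $k$ and $l$ be arbitrary fields.
Then the following hold:
\begin{enumerate}
	\item Every equivalence $\Fld_k \rightarrow \Fld_l$, and every equivalence $\Fld_k^{\fg} \rightarrow \Fld_l^{\fg}$, has a unique trivialization.
	\item Both maps in (\ref{eq:canonical}) are bijective.
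	\item The category $\Fld$ is rigid.
\end{enumerate}
\end{maintheorem}

Thus the birational category determines its ground field, together with the function field of each of its objects.
In positive characteristic there is no ambiguity by Frobenius twists or by inseparable extensions.

In characteristic $0$, the proof uses only three closure properties of the categories involved.
We call categories with these properties \emph{admissible} (see \S\ref{subsec:admissible}).
They need not contain any finitely generated field.

\begin{maintheorem}
\label{thm:B}
Every equivalence between admissible categories of fields of characteristic $0$ has a unique trivialization.
In particular, the following categories are rigid and pairwise inequivalent: algebraically closed fields of characteristic $0$, real closed fields, and $p$-adically closed fields for the various primes $p$.
\end{maintheorem}

\subsection{Main Theorem (skew variant)}
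\label{subsec:skew}

The connected components of $\Div$ are the categories $\Div_P$ of division rings with a given prime field $P$.

\begin{maintheorem}[Skew variant]
\label{thm:C}
Let $P$ and $P'$ be prime fields and let $\Phi : \Div_P \rightarrow \Div_{P'}$ be an equivalence.
Then $P = P'$, and $\Phi$ is naturally isomorphic to exactly one of the functors $D \mapsto D$ and $D \mapsto D^{\op}$.
Hence the automorphism class group of $\Div$ is $\prod_P \Z/2$.
\end{maintheorem}

\subsection{A guide through the paper}
\label{subsec:guide}

\begin{enumerate}[leftmargin=*]
	\item In \S\ref{sec:lattices} we define admissible categories, and we describe their relatively algebraically closed embeddings in terms of arrows.
	\item In \S\ref{sec:geometries} we state the theorem of Evans--Hrushovski and Gismatullin.
	We then show that the isomorphisms it provides commute with all embeddings, up to Frobenius.
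	\item Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:proof-AB}.
	\item In \S\ref{sec:free} we collect what we need about free fields, and in \S\ref{sec:inner} we characterize inner automorphisms of division rings.
	\item Theorem \ref{thm:C} is proved in \S\ref{sec:proof-C}.
\end{enumerate}

\section{Recovering the Lattice of Closed Subfields}
\label{sec:lattices}

We call a subextension $K$ of $L|k$ {\bf closed} if it is relatively algebraically closed in $L$.
An embedding is closed if its image is.
A composite of closed embeddings is closed.
The closed subextensions of $L|k$ form a complete lattice $\Lat(L)$, whose least element is the algebraic closure of $k$ in $L$.
Its atoms are the closed subextensions of transcendence degree $1$ over $k$.
Moreover, $\trdeg(L|k) \geq n$ if and only if $\Lat(L)$ contains a chain with $n+1$ elements.

\subsection{Admissible categories}
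\label{subsec:admissible}

A full subcategory $\Cc$ of $\Fld_k$, closed under isomorphisms, is {\bf admissible} if the following hold:
\begin{enumerate}[label=(A\arabic*)]
	\item If $L \in \Cc$, then $\Cc$ contains every closed subextension of $L$.
	It also contains the intersection of any two subextensions of $L$ which lie in $\Cc$.
	\item Given arrows $K \rightarrow L$ and $K \rightarrow L'$ of $\Cc$, there are $K$-embeddings of $L$ and $L'$ into some $M \in \Cc$ whose images are algebraically independent over $K$.
	\item Every $K \in \Cc$ is a proper closed subextension of some $L \in \Cc$.
\end{enumerate}

\begin{lemma}
\label{lem:examples}
The categories $\Fld_k$ and $\Fld_k^{\fg}$ are admissible.
So are the subcategories of $\Fld_{\Q}$ consisting of the fields elementarily equivalent to $\mathbb{C}$, to $\mathbb{R}$, or to $\Q_p$.
\end{lemma}
\begin{proof}
For the first two categories, (A1) holds because subextensions of finitely generated extensions are finitely generated.
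For (A2) take a free compositum, and for (A3) take $K(t)$.

The other three theories are model complete in the language of rings, and a relatively algebraically closed subfield of a model is a model (see \cite{PrestelRoquette} for the $p$-adic case).
So the subfields of a model which are models are exactly the closed ones, and (A1) follows.
Any proper elementary extension gives (A3).
For (A2), embed $L$ over $K$ into an ultrapower $K^{\mathcal{U}}$.
The subfields $K^{\mathcal{U}}$ and $L'$ of $M = (L')^{\mathcal{U}}$ are linearly disjoint over $K$.
\end{proof}

\subsection{Detecting closed embeddings}
\label{subsec:detecting}

\begin{lemma}
\label{lem:closed}
Let $u : K \rightarrow L$ be an arrow of an admissible category $\Cc$.
Then the following are equivalent:
\begin{enumerate}
	\item The embedding $u$ is closed.
	\item For every $n$ there are arrows $v_1,\ldots,v_n : L \rightarrow M$ of $\Cc$ such that $v_1 u = \cdots = v_n u$, and such that $(K,u,u)$ is a fiber product of $v_i$ and $v_j$ in $\Cc$ whenever $i \neq j$.
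\end{enumerate}
\end{lemma}
\begin{proof}
Regard $K$ as a subfield of $L$ and of $M$.
By (A1), the fiber product of $v_i$ and $v_j$ is $v_i L \cap v_j L$.
So the last condition in (2) says that $v_i L \cap v_j L = K$.

Assume (1).
Repeated use of (A2) gives $K$-embeddings $v_1,\ldots,v_n$ whose images are pairwise algebraically independent over $K$.
For $i \neq j$, an element of $v_i L \cap v_j L$ is then algebraic over $K$, so it lies in $K$.

Assume (2), and let $a \in L$ be algebraic of degree $d$ over $K$.
Take $n = d+1$.
The elements $v_i(a)$ are roots of one polynomial of degree $d$, so $v_i(a) = v_j(a)$ for some $i \neq j$.
Hence $a \in K$.
\end{proof}

Until the end of \S\ref{sec:proof-AB}, we fix an equivalence $\Phi : \Cc \rightarrow \Dc$ between admissible subcategories of $\Fld_k$ and $\Fld_l$.
If $K \subset L$ both lie in $\Cc$, we identify $\Phi K$ with its image in $\Phi L$.
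Since $\Phi$ is an equivalence, $K \mapsto \Phi K$ is an order isomorphism from the subextensions of $L$ lying in $\Cc$ to the subextensions of $\Phi L$ lying in $\Dc$.

For an arrow $u : K \rightarrow L$ and $F \in \Lat(K)$, let $u_* F$ be the least element of $\Lat(L)$ containing $uF$.
If $F$ is an atom, so is $u_* F$.

\begin{proposition}
\label{prop:lattice}
For every $L \in \Cc$, the map $F \mapsto \Phi F$ is a lattice isomorphism $\Lat(L) \rightarrow \Lat(\Phi L)$.
For every arrow $u : K \rightarrow L$ and every $F \in \Lat(K)$, one has $\Phi(u_* F) = \Phi(u)_*(\Phi F)$.
\end{proposition}
\begin{proof}
By (A1), all closed subextensions are objects of the respective categories.
By Lemma \ref{lem:closed}, an arrow is closed if and only if its image under $\Phi$ is closed.
Both assertions follow, since $\Phi$ preserves and reflects inclusions.
\end{proof}

We call $L \in \Cc$ {\bf big} if $\trdeg(L|k) \geq 5$.
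By Proposition \ref{prop:lattice}, $L$ is big if and only if $\Phi L$ is.
Likewise, $L|k$ is algebraic if and only if $\Phi L|l$ is.
By (A3), every object has a closed embedding into a big object.

\section{Combinatorial Geometries}
\label{sec:geometries}

We write $K^i$ for the perfect closure of a field $K$, and we extend embeddings to perfect closures without changing their names.
We let $\Frob$ be the Frobenius automorphism of $K^i$ in positive characteristic, and the identity in characteristic $0$.

\subsection{The geometry of an extension}
\label{subsec:geometry}

The {\bf combinatorial geometry} $\G(K|k)$ is the set of atoms of $\Lat(K)$, where the closure of a set of atoms consists of all atoms below its join.
An isomorphism of lattices restricts to an isomorphism of these geometries.

\begin{theorem}[\cite{EH95}; \cite{Gismatullin} Theorem 4.2]
\label{thm:EHG}
Let $K|k$ and $L|l$ be field extensions of transcendence degree $\geq 5$, and let $\phi : \G(K|k) \rightarrow \G(L|l)$ be an isomorphism of geometries.
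Then there is a field isomorphism $\eta : K^i \rightarrow L^i$ such that $\eta(F^i) = \phi(F)^i$ for all $F \in \G(K|k)$.
\end{theorem}

For big $L \in \Cc$, let $T_L$ be the set of field isomorphisms $\eta : L^i \rightarrow (\Phi L)^i$ such that
\begin{equation}
\label{eq:T}
\eta(F^i) = (\Phi F)^i \quad \text{for all } F \in \Lat(L).
\end{equation}
It suffices to check (\ref{eq:T}) on atoms.
Indeed, the least element of $\Lat(L)$ is the intersection of two atoms, and every other element is the union of the atoms it contains.
So $T_L$ is non-empty, by Proposition \ref{prop:lattice} and Theorem \ref{thm:EHG}.
It is stable under composition with $\Frob^{\pm 1}$.

\subsection{Comparing two embeddings}
\label{subsec:comparing}

The isomorphism in Theorem \ref{thm:EHG} is known to be unique up to Frobenius.
We need a version of this for embeddings with possibly different images.

\begin{lemma}
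\label{lem:two-embeddings}
Let $\Lambda \subset \Omega$ be algebraically closed fields, let $K$ be a perfect field, and let $\alpha,\beta : K \rightarrow \Omega$ be embeddings.
Assume that $\trdeg(\Lambda(\beta K)|\Lambda) \geq 2$, and that $\Lambda(\alpha x)$ and $\Lambda(\beta x)$ have the same algebraic closure for all $x \in K$.
Then $\alpha = \beta \circ \Frob^r$ for some $r \in \Z$.
\end{lemma}
\begin{proof}
Call $x \in K$ non-constant if $\beta x \notin \Lambda$.
Call $x,y$ independent if $\beta x,\beta y$ are algebraically independent over $\Lambda$.
For non-constant $x$, the point $(\beta x,\alpha x)$ is a generic point of an irreducible closed curve $C_x$ in the torus $\G_m^2$ over $\Lambda$.

Let $x,y$ be independent.
The two corresponding points form a generic point of $C_x \times C_y$, and their product lies on $C_{xy}$.
Hence $c \cdot C_x = C_{xy}$ for every $c \in C_y(\Lambda)$.
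Fix such a $c$.
The stabilizer of $C_x$ has dimension at most $1$, and it contains the curve $c^{-1} C_y$, which passes through the identity.
So this curve is a subtorus $H$, and both $C_x$ and $C_y$ are cosets of $H$.
Two dependent non-constant elements are independent of a common third element.
Therefore the same $H$ works for all non-constant $x$.

Write $H = \{(s^m,s^n)\}$ with $m,n$ coprime.
Neither coordinate is constant on $C_x$, so $mn \neq 0$, and we may take $m > 0$.
For non-constant $x$, we can write $\beta x = s^m$ and $\alpha x = a s^n$ with $a \in \Lambda^\times$ and $s$ transcendental over $\Lambda$.
Since $C_{1+x}$ is also a coset of $H$, there is some $c \in \Lambda^\times$ with
\begin{equation}
\label{eq:mn}
(1+a s^n)^m = c \cdot (1+s^m)^n \quad \text{in } \Lambda(s).
\end{equation}
The left side has zeros and no poles in $\Lambda^\times$, so $n > 0$.
Count the distinct zeros on both sides.
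In characteristic $0$ we get $m = n = 1$.
In characteristic $p$, the prime-to-$p$ parts of $m$ and $n$ agree, so $n/m = p^r$ for some $r \in \Z$.
After replacing $\beta$ by $\beta \circ \Frob^r$, we again have $m = n = 1$.

Now (\ref{eq:mn}) reads $1+as = c(1+s)$, so $a = 1$.
Thus $\alpha$ and $\beta$ agree on all non-constant elements, and these generate $K$.
\end{proof}

\begin{proposition}
\label{prop:restriction}
Let $u : K \rightarrow L$ be an arrow between big objects of $\Cc$.
Then the following hold:
\begin{enumerate}
	\item For every $\eta \in T_L$ there is a unique $u^*\eta \in T_K$ such that $\eta \circ u = \Phi(u) \circ u^*\eta$.
	\item The set $T_L$ is a single orbit under the powers of $\Frob$.
	So it is a point in characteristic $0$, and a $\Z$-torsor in positive characteristic.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\eta \in T_L$ and $\xi \in T_K$.
Let $\Omega$ be an algebraic closure of $\Phi L$ and let $\Lambda$ be the algebraic closure of $l$ in $\Omega$.
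We check the hypotheses of Lemma \ref{lem:two-embeddings} for the embeddings $\alpha = \eta u$ and $\beta = \Phi(u)\xi$ of $K^i$.

If $x \in K^i$ is algebraic over $k$, then $\alpha x,\beta x \in \Lambda$ by (\ref{eq:T}).
Otherwise neither element lies in $\Lambda$, and $x \in F^i$ for an atom $F$ of $\Lat(K)$.
By (\ref{eq:T}) and Proposition \ref{prop:lattice}, both $\alpha x$ and $\beta x$ then lie in $\Phi(u_* F)^i$, which has transcendence degree $1$ over $l$.

The lemma gives $\eta u = \Phi(u) \circ \xi \circ \Frob^r$ for some $r$.
This proves existence in (1), and uniqueness holds because $\Phi(u)$ is injective.
Taking for $u$ the identity gives (2).
\end{proof}

By uniqueness, $(vu)^* = u^* v^*$, and each $u^*$ commutes with Frobenius.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:proof-AB}

We first reduce both theorems to big objects.

\begin{lemma}
\label{lem:extend}
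Suppose that an element $\eta_L \in T_L$ with $\eta_L(L) = \Phi L$ is given for every big $L \in \Cc$.
Suppose also that $u^*\eta_L = \eta_K$ for every arrow $u : K \rightarrow L$ between big objects.
Then these isomorphisms extend to a trivialization of $\Phi$.
\end{lemma}
\begin{proof}
Let $K \in \Cc$, and take a closed embedding $u : K \rightarrow L$ with $L$ big.
One has $uK = (uK)^i \cap L$, and similarly for the closed embedding $\Phi(u)$.
By (\ref{eq:T}), there is therefore a unique isomorphism $\eta_K : K \rightarrow \Phi K$ with $\eta_L u = \Phi(u)\eta_K$.

Let $w : K \rightarrow N$ be any arrow with $N$ big.
By (A2) there are arrows $a : L \rightarrow M$ and $b : N \rightarrow M$ with $au = bw$.
Then $M$ is big, and
\[ \Phi(b)\,\eta_N\, w = \eta_M\, b w = \eta_M\, a u = \Phi(au)\,\eta_K = \Phi(b)\,\Phi(w)\,\eta_K. \]
So $\eta_N w = \Phi(w)\eta_K$.
In particular $\eta_K$ does not depend on $u$, and it is the given isomorphism when $K$ is big.

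Finally, let $v : K \rightarrow K'$ be any arrow, and let $u'$ be a closed embedding of $K'$ into a big object.
The last identity, applied to $w = u'v$, gives $\Phi(u')\eta_{K'}v = \Phi(u')\Phi(v)\eta_K$.
Hence $\eta_{K'}v = \Phi(v)\eta_K$.
\end{proof}

\begin{lemma}
\label{lem:unique}
Assume that $k$ has characteristic $0$, or that $\Cc$ is $\Fld_k$ or $\Fld_k^{\fg}$.
Then $\Phi$ has at most one trivialization.
\end{lemma}
\begin{proof}
Two trivializations differ by a trivialization $\theta$ of the identity functor of $\Cc$.
Let $L$ be big.
Then $\theta_L$ maps every subextension of $L$ lying in $\Cc$ onto itself.
Applying this to the elements of $\Lat(L)$, we get $\theta_L = \Frob^r$ from Lemma \ref{lem:two-embeddings}.
In positive characteristic, $\theta_L$ also maps $k(x)$ onto itself for transcendental $x \in L$, which forces $r = 0$.
So $\theta$ is the identity on big objects.
Every object embeds into a big one, so $\theta$ is the identity.
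\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:B}:}
In characteristic $0$ each $T_L$ is a point and $L^i = L$, so the hypotheses of Lemma \ref{lem:extend} hold automatically.
Lemma \ref{lem:unique} gives uniqueness.
The listed categories are admissible by Lemma \ref{lem:examples}.
For a self-equivalence of one of them, a trivialization is a natural isomorphism from the identity.
No field belongs to two of these categories, so no two of them are equivalent. \qed

\vskip 10pt
\noindent\emph{Proof of Theorem \ref{thm:A}(1):}
Since $T_L \neq \varnothing$, the fields $k$ and $l$ have the same characteristic.
By Theorem \ref{thm:B}, we may assume that it is $p > 0$.
By Lemma \ref{lem:unique}, it remains to produce a family $(\eta_L)$ as in Lemma \ref{lem:extend}.

The extension $k(t)$ is not algebraic, and it maps to every non-algebraic object of $\Cc$.
So $R := \Phi(k(t))$ has the same two properties in $\Dc$.
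In particular $R$ embeds into a rational function field in one variable over $l$.
By L\"uroth's theorem, $R = l(s)$ for some transcendental $s$.

\vskip 10pt
\noindent\underline{{\bf Step 1:} Restricting to $k(t)$.}
\vskip 10pt

Let $L$ be big and let $\eta \in T_L$.
We claim that there is an isomorphism $\rho(\eta) : k(t)^i \rightarrow R^i$, mapping $k^i$ onto $l^i$, such that
\begin{equation}
\label{eq:rho}
\eta \circ u = \Phi(u) \circ \rho(\eta) \quad \text{for all arrows } u : k(t) \rightarrow L.
\end{equation}

Put $E = k(t_1,\ldots,t_5)$, and let $j : k(t) \rightarrow E$ be the closed embedding $t \mapsto t_1$.
A given $u$ factors as $u = ej$ for some $e : E \rightarrow L$.
Put $\xi = e^*\eta$.
By (\ref{eq:T}), there is an isomorphism $\rho_u : k(t)^i \rightarrow R^i$ with $\xi j = \Phi(j)\rho_u$, and it maps $k^i$ onto $l^i$.
Then $\eta u = \Phi(u)\rho_u$, which shows that $\rho_u$ does not depend on $e$.

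We must show that $\rho_u = \rho_v$ for any other $v : k(t) \rightarrow L$.
Some element of $L$ is transcendental over $k(u(t),v(t))$, so it suffices to treat the case where $u(t)$ and $v(t)$ are algebraically independent over $k$.
Choose $e$ with $e(t_1) = u(t)$ and $e(t_2) = v(t)$, and let $\sigma$ be the automorphism of $E$ exchanging $t_1$ and $t_2$.
Then $\sigma^*$ is a translation of the $\Z$-torsor $T_E$ whose square is the identity.
So $\sigma^*$ is the identity, that is, $\xi\sigma = \Phi(\sigma)\xi$.
Since $v = e\sigma j$, we get
\[ \eta v = \Phi(e)\,\xi\,\sigma j = \Phi(e\sigma)\,\xi\, j = \Phi(v)\,\rho_u. \]
Hence $\rho_v = \rho_u$, and the claim is proved.

It follows from (\ref{eq:rho}) that $\rho(\eta \circ \Frob) = \rho(\eta) \circ \Frob$.
It also follows that $\rho(w^*\eta) = \rho(\eta)$ for every arrow $w$ from a big object to $L$.

\vskip 10pt
\noindent\underline{{\bf Step 2:} Fixing the Frobenius twist.}
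\vskip 10pt

Put $z = \rho(\eta)(t)$.
The fields $l^i(z)$ and $l^i(s)$ have the same perfect closure.
There is a unique $m \in \Z$ such that $z^{p^m} \in l^i(s) \smallsetminus l^i(s^p)$.
The extension $l^i(s)|l^i(z^{p^m})$ is then both separable and purely inseparable, so it is trivial.
Thus there is exactly one $\eta_L \in T_L$ such that
\[ \rho(\eta_L)(t) = \gamma(s) \quad \text{for some } \gamma \in \PGL_2(l^i). \]
This condition depends only on $\rho(\eta_L)$.
By Step 1, we get $w^*\eta_L = \eta_K$ for every arrow $w : K \rightarrow L$ between big objects.

\vskip 10pt
\noindent\underline{{\bf Step 3:} Removing the perfect closures.}
\vskip 10pt

By (\ref{eq:rho}), one has $\eta_L(u(t)) = \gamma(\Phi(u)(s))$ for all $u : k(t) \rightarrow L$.
As $u$ varies, $u(t)$ runs through the set $X$ of elements of $L$ which are transcendental over $k$.
Since $\Phi$ is fully faithful, $\Phi(u)(s)$ runs through the set $Y$ of elements of $\Phi L$ which are transcendental over $l$.
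Therefore $\eta_L(X) = \gamma(Y)$.

The cross-ratios of quadruples of distinct elements of $X$ are exactly the elements of $L \smallsetminus \{0,1\}$.
Indeed, given $c$ in the latter set, choose $y \in L$ transcendental over $k(c)$.
The M\"obius transformation $x \mapsto y + (x-y)^{-1}$ moves $\infty,0,1,c$ into $X$.
The same holds for $Y$ and $\Phi L$.
Since $\gamma$ preserves cross-ratios, we conclude that $\eta_L(L) = \Phi L$.
Lemma \ref{lem:extend} now applies.

\vskip 10pt
\noindent\emph{Proof of Theorem \ref{thm:A}(2):}
An equivalence $\Phi$ preserves initial objects, so $\Phi k = l$ canonically.
Its trivialization gives an isomorphism $\tau = \eta_k : k \rightarrow l$, and $(\eta_K)$ is a natural isomorphism from the functor induced by $\tau$ to $\Phi$.
This proves surjectivity.
A natural isomorphism between the functors induced by $\tau$ and $\tau'$ is in particular a trivialization of the identity functor.
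It is the identity by Lemma \ref{lem:unique}, and its $l$-linearity gives $\tau = \tau'$.

\vskip 10pt
\noindent\emph{Proof of Theorem \ref{thm:A}(3):}
The connected components of $\Fld$ are the categories $\Fld_P$ for prime fields $P$.
A self-equivalence restricts to equivalences between components.
Their trivializations form a natural isomorphism from the identity. \qed

\section{Free Fields and Their Derivations}
\label{sec:free}

Fix a prime field $P$.
In this section and the next, all division rings contain $P$, and $\otimes$ means $\otimes_P$.

\subsection{Free fields}
\label{subsec:free-fields}

An $n \times n$ matrix over a ring is {\bf full} if it is not the product of an $n \times (n-1)$ matrix and an $(n-1) \times n$ matrix.
A matrix which becomes invertible under a homomorphism to a division ring is full.
We use the following results of {\sc Cohn} on free ideal rings (firs).

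\begin{fact}[\cite{Cohn} Ch. 4 and 5]
\label{fact:cohn}
The following hold:
\begin{enumerate}
	\item Division rings and free $P$-algebras are firs.
	The coproduct of two firs over a common division subring is a fir which contains both factors.
	\item If $S$ is a fir, then the ring $U(S)$ obtained by universally inverting all full matrices over $S$ is a division ring.
	It contains $S$ and is generated by $S$ as a division ring.
	\item Let $A$ and $B$ be division rings with a common division subring $D$.
	If $a \in A \smallsetminus D$ and $b \in B \smallsetminus D$, then $ab \neq ba$ in the coproduct $A *_D B$.
\end{enumerate}
\end{fact}

Assertion (3) is an instance of the normal form in a coproduct.
Modulo $A+B$, the elements $ab$ and $ba$ are non-zero elements of the two distinct summands $(A/D) \otimes_D (B/D)$ and $(B/D) \otimes_D (A/D)$.

For a division ring $D$ and a set $X$ of variables, put
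\[ D\langle X\rangle := D *_P P\langle X\rangle, \qquad D\{X\} := U(D\langle X\rangle). \]
The ring $D\langle X\rangle$ is the tensor ring over $D$ of a direct sum of copies of the bimodule $D \otimes D$, one for each variable.
In particular, for $x,x' \in X$, the $P$-linear maps
\begin{equation}
\label{eq:free}
a \otimes b \mapsto axb \qquad \text{and} \qquad a \otimes b \otimes c \mapsto axbx'c
\end{equation}
from $D \otimes D$ and $D \otimes D \otimes D$ to $D\{X\}$ are injective.

\begin{lemma}
\label{lem:functorial}
Let $D \subset E$ be division rings.
Then the following hold:
\begin{enumerate}
	\item For $X \subset Y$, the map $D\langle X\rangle \rightarrow E\langle Y\rangle$ extends to an embedding $D\{X\} \rightarrow E\{Y\}$.
	\item For $z \in E$, there is a $D$-embedding $D\{x\} \rightarrow E\{x\}$ with $x \mapsto x+z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Map $E\langle Y\rangle$ to the division ring $U(E *_D D\{X\})$ by fixing $E$ and $X$ and sending $Y \smallsetminus X$ to $0$.
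Every full matrix over $D\langle X\rangle$ becomes invertible there, so it is still full over $E\langle Y\rangle$.
This proves (1).
The $E$-automorphism $x \mapsto x+z$ of $E\langle x\rangle$ preserves full matrices, so it extends to $E\{x\}$.
Composing it with the embedding from (1) gives (2).
\end{proof}

\subsection{Derivations}
\label{subsec:derivations}

Let $D \subset N$ be division rings.
By a {\bf $D$-derivation} of $N$ we mean a derivation $\delta : N \rightarrow G$ which vanishes on $D$, where $G$ is any division ring containing $N$.
Its kernel is a division subring of $N$.
For $\tau = \sum_i a_i \otimes b_i \in N \otimes N$ and $g \in G$, we write $\tau \cdot g = \sum_i a_i g b_i$.

\begin{lemma}
\label{lem:derivations}
Let $D$ be a division ring.
Then the following hold:
\begin{enumerate}
	\item If $G$ is a division ring containing $D\{X\}$, then every map $X \rightarrow G$ extends to a $D$-derivation $D\{X\} \rightarrow G$.
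	\item For $w \in D\{x\}$, there is some $\tau(w) \in D\{x\} \otimes D\{x\}$ such that $\delta w = \tau(w) \cdot \delta x$ for all $D$-derivations $\delta$ of $D\{x\}$.
	\item If $w \in D\{x\}$ is killed by all $D$-derivations, then $w \in D$.
	\item Inside $D\{x,x'\}$, one has $D\{x\} \cap D\{x'\} = D$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent\emph{Proof of (1):}
Let $x \mapsto g_x$ be the given map, and let $G[\epsilon]$ be the ring of dual numbers, with $\epsilon$ central.
The $D$-homomorphism $D\langle X\rangle \rightarrow G[\epsilon]$ with $x \mapsto x+g_x\epsilon$ inverts all full matrices, because it does so modulo $\epsilon$.
It therefore extends to $D\{X\}$, and the extension is the inclusion modulo $\epsilon$.
Its $\epsilon$-coefficient is the required derivation.

\vskip 5pt
\noindent\emph{Proof of (2):}
The elements $w$ which admit such a tensor include $x$ and the elements of $D$.
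They form a division subring, by additivity, the Leibniz rule, and the formula $\delta(w^{-1}) = -w^{-1}(\delta w)w^{-1}$.

\vskip 5pt
\noindent\emph{Proof of (3):}
Let $B$ be the division ring of fractions of the polynomial ring $D[e]$ in a central variable $e$.
Put $G = U(D\{x\} *_D B)$.
Then $w \mapsto ew-we$ is a $D$-derivation $D\{x\} \rightarrow G$, and its kernel is $D$ by Fact \ref{fact:cohn}(3).

\vskip 5pt
\noindent\emph{Proof of (4):}
Put $N = D\{x,x'\}$.
The $D$-derivation $N \rightarrow N\{y\}$ with $x \mapsto y$ and $x' \mapsto 0$ kills $D\{x'\}$.
So if $w$ lies in the intersection, then $\tau(w) \cdot y = 0$.
By (\ref{eq:free}), applied over $N$, we get $\tau(w) = 0$.
Now (2) and (3) give $w \in D$.
\end{proof}

\section{Inner Automorphisms of Division Rings}
\label{sec:inner}

Let $D \in \Div_P$.
Following \cite{Bergman}, an {\bf extended inner automorphism} of $D$ is a family of automorphisms $\alpha_f \in \Aut(E)$, indexed by the arrows $f : D \rightarrow E$ of $\Div_P$, such that
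\[ \alpha_{gf} \circ g = g \circ \alpha_f \quad \text{for every arrow } g : E \rightarrow E'. \]
These families form a group $\Inn(D)$, which is defined in terms of arrows alone.
An arrow $u : D \rightarrow D'$ induces a homomorphism $\Inn(D) \rightarrow \Inn(D')$, given by $(\alpha_f)_f \mapsto (\alpha_{gu})_g$.
Each $d \in D^\times$ gives an element of $\Inn(D)$, in which $\alpha_f$ is conjugation by $f(d)$.

\begin{proposition}
\label{prop:inner}
This construction is an isomorphism $D^\times/P^\times \rightarrow \Inn(D)$, natural in $D$.
\end{proposition}
\begin{proof}
Naturality is clear.
If $dxd^{-1} = x$ in $D\{x\}$, then $d \otimes d^{-1} = 1 \otimes 1$ by (\ref{eq:free}), so $d \in P^\times$.
It remains to prove surjectivity.

Let $(\alpha_f) \in \Inn(D)$, and write $\alpha$ for its value on any division ring containing $D$.
By definition, $\alpha$ commutes with all $D$-embeddings.
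In particular, $\alpha(z)$ always lies in the division ring generated by $D$ and $z$.

\vskip 5pt
\noindent\emph{The value on a free variable.}
In $N = D\{x,x'\}$, put $w = \alpha(x) \in D\{x\}$ and $w' = \alpha(x') \in D\{x'\}$.
Then $w+w' = \alpha(x+x')$ lies in the division ring generated by $D$ and $x+x'$.
This ring is killed by the $D$-derivation $N \rightarrow N\{y\}$ with $x \mapsto y$ and $x' \mapsto -y$.
Hence $\tau(w) \cdot y = \tau(w') \cdot y$.
By (\ref{eq:free}) and Lemma \ref{lem:derivations}(4), we get
\[ \tau(w) = \tau(w') \in (D\{x\} \otimes D\{x\}) \cap (D\{x'\} \otimes D\{x'\}) = D \otimes D. \]
Call this tensor $\tau$.
Since its entries lie in $D$, every $D$-derivation kills $w - \tau \cdot x$.
By Lemma \ref{lem:derivations}(3), there is some $c \in D$ with $\alpha(x) = \tau \cdot x + c$.

\vskip 5pt
\noindent\emph{The value on any element.}
Let $E \supset D$ and $z \in E$.
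By Lemma \ref{lem:functorial}, the formula just proved holds in $E\{x\}$ both for $x$ and for $x+z$.
Subtracting, we find
\[ \alpha(z) = \tau \cdot z. \]

\vskip 5pt
\noindent\emph{The rank of $\tau$.}
We finish with Bergman's computation for algebras \cite{Bergman}.
Write $\tau = \sum_{i=1}^r a_i \otimes b_i$, where the $a_i$ are linearly independent over $P$ and so are the $b_i$.
Here $r \geq 1$, since $\alpha \neq 0$.
By (\ref{eq:free}), the equality $\alpha(xx') = \alpha(x)\alpha(x')$ says that
\[ \sum_i a_i \otimes 1 \otimes b_i = \sum_{i,j} a_i \otimes b_i a_j \otimes b_j. \]
So $b_i a_i = 1$, and $b_i a_j = 0$ for $i \neq j$.
As $D$ has no zero divisors, $r = 1$.
Thus $\alpha$ is conjugation by $a_1$ on every extension of $D$.
\end{proof}

\begin{lemma}
\label{lem:commutative}
A division ring $D \in \Div_P$ is commutative if and only if $\Inn(D)$ is abelian.
\end{lemma}
\begin{proof}
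One direction is immediate from Proposition \ref{prop:inner}.
Conversely, assume that $D^\times/P^\times$ is abelian.
Let $x \in D^\times$ and $y \in D \smallsetminus P$.
Then $xyx^{-1} = cy$ and $x(1+y)x^{-1} = c'(1+y)$ with $c,c' \in P^\times$.
So $1+cy = c'+c'y$.
Since $1$ and $y$ are linearly independent over $P$, we get $c = c' = 1$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}
\label{sec:proof-C}

Let $\Phi : \Div_P \rightarrow \Div_{P'}$ be an equivalence.
It induces isomorphisms $\Inn(D) \rightarrow \Inn(\Phi D)$.
By Proposition \ref{prop:inner}, we obtain group isomorphisms
\[ \phi_D : D^\times/P^\times \rightarrow (\Phi D)^\times/(P')^\times \]
which are natural in $D$.

\vskip 10pt
\noindent\underline{{\bf Step 1:} A bijection on elements.}
\vskip 10pt

By Lemma \ref{lem:commutative}, $\Phi$ restricts to an equivalence $\Fld_P \rightarrow \Fld_{P'}$.
By Theorem \ref{thm:A}, we have $P = P'$, and this restriction has a trivialization $(\eta_K)$.

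Let $D \in \Div_P$.
Then $K \mapsto \Phi K$ is an order isomorphism from the commutative subfields of $D$ to those of $\Phi D$.
Each $x \in D$ lies in a least commutative subfield $P(x)$, and we put $\eta_D(x) := \eta_{P(x)}(x)$.
The map $\eta_D : D \rightarrow \Phi D$ is natural in $D$, and it restricts to $\eta_K$ on every commutative subfield $K$.
It is surjective, because $\Phi D$ is the union of its commutative subfields.
If $\eta_D(x) = \eta_D(y)$, then $\Phi P(x) = \Phi P(y)$, so $P(x) = P(y)$ and $x = y$.
Thus $\eta_D$ is bijective.
Moreover, $x$ and $y$ commute if and only if $\eta_D(x)$ and $\eta_D(y)$ do.

\vskip 10pt
\noindent\underline{{\bf Step 2:} Comparing $\phi$ with $\eta$.}
\vskip 10pt

For commutative $K$, the maps $\psi_K = \eta_K^{-1} \circ \phi_K$ form a natural automorphism of the functor $K \mapsto K^\times/P^\times$.
Let $r(t) \in P(t)^\times$ represent $\psi_{P(t)}(t)$.
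Naturality in $P(s,t)$ gives $r(st) \in P^\times \cdot r(s)r(t)$.
A zero or pole $a \neq 0,\infty$ of $r$ would give a zero or pole of the left side along the curve $st = a$, which the right side does not have.
So $r \in P^\times \cdot t^n$ for some $n \in \Z$.

Hence $\psi_K(x) = x^n$ whenever $x$ is transcendental over $P$.
The same holds for all $x \in K^\times$, as one sees by writing $x = (xt)/t$ in $K(t)$.
Since $P(t)^\times/P^\times$ is a non-trivial free abelian group and $\psi$ is bijective, we get $n = \pm 1$.

By naturality, $\phi_D(x) = \eta_D(x)^n$ modulo $P^\times$, for all $D$ and all $x \in D^\times$.
So, modulo $P^\times$, the maps $\eta_D$ are all multiplicative if $n = 1$, and all anti-multiplicative if $n = -1$.
In the second case we replace $\Phi$ by $D \mapsto (\Phi D)^{\op}$, keeping the same bijections.
Writing $\eta = \eta_D$, we may therefore assume that
\begin{equation}
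\label{eq:projective}
\eta(xy) \in P^\times \cdot \eta(x)\eta(y) \quad \text{for all } x,y \in D.
\end{equation}

\vskip 10pt
\noindent\underline{{\bf Step 3:} The bijection is a ring isomorphism.}
\vskip 10pt

By Step 1, $\eta$ respects sums and products of commuting elements.
In particular, $\eta(1+z) = 1+\eta(z)$, and $\eta(z^{-1}) = \eta(z)^{-1}$ for $z \neq 0$.
For non-zero $x,y$, apply (\ref{eq:projective}) to $x+y = x(1+x^{-1}y)$ and then to $x^{-1}y$.
This gives
\begin{equation}
\label{eq:span}
\eta(x+y) \in P \cdot \eta(x) + P \cdot \eta(y).
\end{equation}

Now let $x$ and $y$ be non-commuting.
Then $\eta(x)$ and $\eta(y)$ do not commute, so $1,\eta(x),\eta(y)$ are linearly independent over $P$.
Write $\eta(x+y) = a\eta(x)+b\eta(y)$ with $a,b \in P$.
Applying (\ref{eq:span}) to $1+x$ and $y$, we find $a',b' \in P$ with
\[ 1+a\eta(x)+b\eta(y) = \eta(1+x+y) = a'(1+\eta(x))+b'\eta(y). \]
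So $a = a' = 1$, and $b = 1$ by symmetry.
Thus $\eta$ is additive.

Next, write $\eta(xy) = c\,\eta(x)\eta(y)$ and $\eta(x(1+y)) = c'\eta(x)(1+\eta(y))$ with $c,c' \in P^\times$.
Additivity gives $1+c\,\eta(y) = c'+c'\eta(y)$, so $c = c' = 1$.
Thus $\eta$ is multiplicative.

\vskip 10pt

We have shown that the original $\Phi$ is naturally isomorphic to $D \mapsto D$ or to $D \mapsto D^{\op}$.
These two functors are not isomorphic.
Indeed, a natural isomorphism $D \rightarrow D^{\op}$ would be the identity on all commutative subfields by Lemma \ref{lem:unique}, hence the identity map of every $D$.
This is impossible for $D = P\{x,x'\}$.

Finally, a self-equivalence of $\Div$ restricts to equivalences between connected components.
By what we have proved, it preserves each $\Div_P$, and the two possibilities can be chosen independently on the different components.
This completes the proof of Theorem \ref{thm:C}. \qed

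\end{document}
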